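\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\field}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bc}{\mathbf c}
\newcommand{\bi}{\mathbf i}
\newcommand{\bk}{\mathbf k}
\newcommand{\gfrak}{\mathfrak g}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dt}{\widetilde d}
\newcommand{\qbin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

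\begin{document}
\title[A Wick formula for quantum symmetric pairs]{A Wick formula and higher Serre relations for quantum symmetric pair coideal subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum symmetric pairs, Letzter map, Serre--Lusztig relations, Wick formula, quantum supersymmetric pairs}
\subjclass[2020]{Primary: 17B37, Secondary: 17B67, 33D45}

\begin{abstract}
We give a closed formula, a sum over set partitions, which turns an arbitrary relation in the negative part of a quantum group into a relation in a quantum symmetric pair coideal subalgebra. The formula holds for any symmetric bicharacter and in the presence of black nodes, and it yields explicit presentations also for quantum supersymmetric pairs beyond type A. For generalized Satake diagrams of Kac--Moody type we obtain the Serre--Lusztig relations of all orders for every pair of nodes. We also show that the polynomials in the defining relations of Kolb and Yakimov split into explicit factors of degree at most two.
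\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $\gfrak$ be a symmetrizable Kac--Moody algebra with Cartan matrix $(a_{ij})_{i,j\in I}$, and let $U=U_q(\gfrak')$ be defined over $\field=k(q)$, where $k$ has characteristic zero. Letzter's theory of quantum symmetric pairs \cite{Let99}, in the generality reached in \cite{Kol14,RV20}, produces a right coideal subalgebra $\cB_\bc\subset U$ from a generalized Satake diagram $(X,\tau)$ and parameters $\bc\in\cC$. We use the conventions of Kolb and Yakimov \cite{KY21}. The nodes in $X$ are called \emph{black} and the others \emph{white}.

Let $\cM_X^+$ be the algebra generated by the $E_j$ with $j\in X$. Let $U^0_\Theta$ be generated by the $K_j^{\pm1}$ with $j\in X$ and the $K_iK_{\tau(i)}^{-1}$ with $i\notin X$. Then $\cB_\bc$ is generated by $\cH^+=\cM_X^+U^0_\Theta$ and the elements
\[
B_j=F_j\quad(j\in X),\qquad B_i=F_i-c_iT_{w_X}(E_{\tau(i)})K_i^{-1}\quad(i\in I\setminus X).
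\]

\subsection{The problem}
The $B_i$ satisfy the relations of the $F_i$ only up to terms of lower order. We ask for these terms for \emph{every} relation among the $F_i$. The basic example is the quantum Serre relation $S_{ij}(F_i,F_j)=0$, which is deformed only in the following cases:
\begin{enumerate}
\item[(I)] $i=\tau(i)$ is white and $j\ne i$ is white;
\item[(II)] $i=\tau(i)$ is white and $j$ is black;
\item[(III)] $i$ is white and $j=\tau(i)\ne i$.
\end{enumerate}
The next examples are Lusztig's higher order Serre relations. For $i\ne j$, $m,n\in\N$ and $\varepsilon=\pm1$ put
\begin{equation}\label{eq:Lusztig}
F_{n,m}=\sum_{r+s=m}(-1)^rq_i^{rt}F_i^{(r)}F_j^{(n)}F_i^{(s)},\qquad t=\varepsilon(1-na_{ij}-m).
\end{equation}
Then $F_{n,m}=0$ for $m>-na_{ij}$ by \cite[7.1.5]{Lus94}. The counterparts of these relations in $\cB_\bc$ are called Serre--Lusztig relations. For quantum supergroups and other Nichols algebras of diagonal type one also meets defining relations in more than two generators.

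\subsection{Previous results}
The deformed Serre relations were computed in increasing generality in \cite{Let03,Kol14,BK15,CLW21a,dC19,CKY21}. Kolb and Yakimov gave closed formulas for all generalized Satake diagrams \cite[Theorem 1.2]{KY21}. Their answer involves bivariate continuous $q$-Hermite polynomials and, in case (II), a recursively defined family of deformed Chebyshev polynomials. Their method rests on a linear isomorphism $\psi$ defined on $\cB_\bc$, the Letzter map. In \cite{KY26} they express the tensor quasi $K$-matrix through $\psi^{-1}$.

Serre--Lusztig relations were first found for the $q$-Onsager algebra \cite{BV14,Ter18}. Case (I) was settled by Chen, Letzter, Lu and Wang \cite{CLW21b,CLLW22}, see also \cite{Car23}. Case (III) was treated for $X=\emptyset$ in \cite{CLW23}. To our knowledge, no higher order formulas were known in case (II), or in case (III) with black nodes.

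In the super setting, Shen and Wang proved a basis theorem for quantum supersymmetric pairs of basic type \cite{SW25}, and Cui and Shen computed the defining relations in type A \cite{CS26}. For $X=\emptyset$, Chen, Ruan and Zhu express the lower order terms by a sum over partial matchings \cite[Theorem 4.4]{CRZ26}. This is the closest precursor of Theorem \ref{thm:Wick} below. Nichols algebras of diagonal type with $X=\emptyset$ were studied in \cite{KY20}.

\subsection{Statement of results}\label{sec:statement}
Our results come in three parts.

\medskip
{\bf A)} \emph{All relations.} In Section \ref{sec:setting} we define an algebra $\cB$, generated by $\cH^+$ and elements $B_j=F_j$ and $B_i=F_i-V_iK_i^{-1}$, for any symmetric bicharacter $\chi$ over any field. The definition involves nonzero scalars $\kappa_i$, and we write $\chi_{ij}=\chi(\alpha_i,\alpha_j)$. One recovers $\cB_\bc$ for
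\begin{equation}\label{eq:KM}
\chi_{ij}=q^{(\alpha_i,\alpha_j)},\qquad \kappa_i=(q_i-q_i^{-1})^{-1},\qquad V_i=c_iT_{w_X}(E_{\tau(i)}).
\end{equation}
For $\beta$ in the group $Q^\Theta$ underlying $U^0_\Theta$, and for $j\in X$ and $i\in I$, one has
\begin{equation}\label{eq:comm}
K_\beta B_i=\chi(\beta,\alpha_i)^{-1}B_iK_\beta,\qquad E_jB_i-B_iE_j=\delta_{ij}\kappa_j(K_j-K_j^{-1}).
\end{equation}

Let $T$ be the free algebra on generators $f_i$, $i\in I$. For $g\in T$ we write $g(F)$ and $g(B)$ for its evaluations. For a word $\bi=(i_1,\dots,i_N)$ let $f_\bi$, $F_\bi$, $B_\bi$ be the corresponding monomials and $|\bi|=\alpha_{i_1}+\dots+\alpha_{i_N}$. For a set $S$ of positions let $\bi_S$ be the corresponding subword. Fix a set $\cR\subset T$ of homogeneous defining relations of $U^-$, and a set $\bB$ of words such that $\{F_\bi\,|\,\bi\in\bB\}$ is a basis of $U^-$.

Put $D_k=-\kappa_k\partial_k^R$, where $\partial_k^R$ is the Lusztig--Kashiwara skew-derivation on $U^+$. We attach an element $\Gamma(\bi)\in\cB$ to each nonempty word. For a single letter, $\Gamma(i)=B_i$. If $i$ is white and $\bk=(j_1,\dots,j_r,\tau(i))$ with $r\ge0$ and $j_1,\dots,j_r$ black, then
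\begin{equation}\label{eq:Gamma}
\Gamma(i,\bk)=-\chi(\alpha_i,|\bk|)\,D_{j_1}\cdots D_{j_r}D_{\tau(i)}(V_i)\,K_{|\bk|-\alpha_i}\in\cH^+.
\end{equation}
For all other words $\Gamma(\bi)=0$. Define a linear map $W:T\to\cB$ by $W(1)=1$ and
\begin{equation}\label{eq:W}
W(f_\bi)=\sum_{\pi=\{S_1,\dots,S_r\}}\chi_\bi(\pi)\,\Gamma(\bi_{S_1})\cdots\Gamma(\bi_{S_r}).
\end{equation}
The sum runs over the set partitions of $\{1,\dots,N\}$, with blocks ordered by increasing minima. The scalar $\chi_\bi(\pi)$ is the product of the $\chi_{i_si_t}$ over all $s<t$ such that the block of $t$ precedes the block of $s$. For example,
\[
W(f_if_jf_k)=B_iB_jB_k+\Gamma(i,j)B_k+B_i\Gamma(j,k)+\chi_{jk}\Gamma(i,k)B_j+\Gamma(i,j,k).
\]

\begin{thm}\label{thm:Wick}
The Letzter map satisfies $\psi(W(g))=g(F)$ for all $g\in T$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] the $B_\bi$ with $\bi\in\bB$ span $\cB$ as a left $\cH^+$-module;
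\item[(b)] $\psi$ is injective on $\cB$;
\item[(c)] $W(g)=0$ for all $g\in\cR$.
\end{enumerate}
If they hold, then $W(g)=0$ if and only if $g(F)=0$, and $\cB$ is generated over $\cH^+$ by the $B_i$ subject only to \eqref{eq:comm} and the relations $W(g)=0$ for $g\in\cR$.
\end{thm}

We call $\cB$ \emph{flat} if (a)--(c) hold. Flatness is known for all $\cB_\bc$, and for the quantum supersymmetric pairs covered by the basis theorem of \cite{SW25}, see Section \ref{sec:examples}. In all these cases Theorem \ref{thm:Wick} gives an explicit presentation. We do not classify the flat algebras for general $\chi$; the theorem only reduces that question to the identities (c).

\medskip
{\bf B)} \emph{Serre--Lusztig relations.} We return to $\cB_\bc$. For white $i$ set
\[
\cZ_i=q_ic_i\partial^R_{\tau(i)}(T_{w_X}(E_{\tau(i)})),\qquad
\gamma_i=\Gamma(i,\tau(i))=\frac{q_i^{a_{i\tau(i)}-1}}{q_i-q_i^{-1}}\,\cZ_iK_{\tau(i)}K_i^{-1}.
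\]
Write $(r)_p=1+p+\dots+p^{r-1}$. If $i=\tau(i)$ is white, the rescaled continuous $q$-Hermite polynomials are given by $w_0=1$, $w_1=x$ and
\begin{equation}\label{eq:Hermite}
w_{r+1}(x)=xw_r(x)+(r)_{\chi_{ii}}\gamma_iw_{r-1}(x),
\end{equation}
and we put $B_i^{[r]}=w_r(B_i)/[r]_i!$. For every other node put $B_i^{[r]}=B_i^r/[r]_i!$.

Fix $i\ne j$, write $a=a_{ij}$, and let $t$ be as in \eqref{eq:Lusztig}. In cases (I) and (II) define
\begin{align}
L_{n,m}&=\sum_{r+s+2k=m}(-1)^{r+k}\frac{q_i^{(r+k)t+k(m+na)-k(k+3)/2}}{[k]_i!}\,B_i^{[r]}\,\Omega_{k,n}\,B_i^{[s]},\label{eq:L12}\\
\Omega_{k,n}&=\sum_{l=0}^n\frac{(-1)^lq_j^{l(n-l)}}{(q_j-q_j^{-1})^l\,[l]_j!}\,(\partial_j^R)^l(\gamma_i^k)\,K_j^l\,B_j^{[n-l]}.\nonumber
\end{align}
In case (I) only $l=0$ contributes. In case (III) define
\begin{align}
L_{n,m}&=\sum_{\substack{r+s+k+l=m\\k+l\le n}}(-1)^{r+k}\frac{q_i^{(r+k)t+\phi}}{[k]_i!\,[l]_i!}\,B_i^{[r]}\gamma_i^kB_j^{[n-k-l]}\gamma_j^lB_i^{[s]},\label{eq:L3}\\
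\phi&=kr+ls+a\tbinom k2+a\tbinom l2+(k+l)n-\tbinom{k+l+1}2.\nonumber
\end{align}
In all other cases define $L_{n,m}=\sum_{r+s=m}(-1)^rq_i^{rt}B_i^{[r]}B_j^{[n]}B_i^{[s]}$.

\begin{thm}\label{thm:SL}
For every generalized Satake diagram, all $\bc\in\cC$, all $i\neq j$, all $m,n\in\N$ and $\varepsilon=\pm1$, we have $L_{n,m}=\psi^{-1}(F_{n,m})$. The relation $L_{n,m}=0$ holds in $\cB_\bc$ if and only if $m>-na_{ij}$.
\end{thm}

The defining relations, which are the subject of \cite[Theorem 1.2]{KY21}, form the case $n=1$, $m=1-a_{ij}$.

\medskip
{\bf C)} \emph{Product form.} Let $i=\tau(i)$ be white and $j\ne i$. We assume $a=a_{ij}<0$, since for $a=0$ the Serre relation is $B_iB_j=B_jB_i$. Define $P_N\in\field[x,y,z]$ by $P_0=1$, $P_1=x-y$ and
\[
P_{N+1}=\big(x^2-(q_i^N+q_i^{-N})xy+y^2+[N]_i^2z\big)P_{N-1}\qquad(N\ge1).
\]
As $\cZ_i$ commutes with $B_i$, the rule $(x^ry^sz^l)\cdot b=B_i^r\,b\,B_i^s\cZ_i^l$ defines an action of $\field[x,y,z]$ on $\cB_\bc$. For white $j$ put $Y_j=B_j$. For black $j$ put
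\begin{equation}\label{eq:Y}
d=\partial_j^R(\cZ_i)K_j,\quad \dt=K_j^{-1}\partial_j^L(\cZ_i),\quad
Y_j=F_j\cZ_i+\frac{d+q_i^{2a}\dt}{(q_j-q_j^{-1})(1-q_i^{2a})}.
\end{equation}

\begin{thm}\label{thm:product}
In both cases (I) and (II) we have $P_{1-na}\cdot Y_j^n=0$ for all $n\ge1$. The defining relation of $\cB_\bc$ for the pair $(i,j)$ can be taken to be $P_{1-a}\cdot B_j=0$ in case (I), and in case (II) to be
\begin{equation}\label{eq:product}
\begin{split}
P_{1-a}\cdot F_j=\frac{[a]_i}{(q_i-q_i^{-1})(q_j-q_j^{-1})}\Big(&q_i^{-a}\,d\,P_{-a-1}(q_i^aB_i,B_i,\cZ_i)\\
&+q_i^{a}\,\dt\,P_{-a-1}(q_i^{-a}B_i,B_i,\cZ_i)\Big).
\end{split}
\end{equation}
\end{thm}

Thus a black node obeys the same relations as a white one, once $F_j$ is replaced by $Y_j$. The products on the right of \eqref{eq:product} take the place of the deformed Chebyshev polynomials of \cite{KY21}. The new content of the theorem is case (II); product formulas of this shape for white nodes go back to \cite{BV14,Ter18}.

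\subsection{Methods}
The idea of transporting relations along the Letzter map is due to Kolb and Yakimov \cite{KY20,KY21}. They compute on a subalgebra of coinvariants, using skew-derivations twisted by $T_{w_X}$. We compute on arbitrary words in the $F_i$ instead. Moving $V_i$ past a black letter creates terms containing $K_j^{-1}$, and the key observation is that all of these cancel (Lemma \ref{lem:contraction}). What remains is a recursion solved by \eqref{eq:W}. It resembles the Wick formulas of noncommutative probability \cite{EP03,Ans04}, here with blocks that absorb black letters.

For two nodes, the black letters enter only through one linear operator $M$. Its powers give Theorem \ref{thm:SL}, and diagonalizing it gives Theorem \ref{thm:product}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} sets up the algebras $\cB$ and the Letzter map. Theorems \ref{thm:Wick}, \ref{thm:SL} and \ref{thm:product} are proved in Sections \ref{sec:Wick}, \ref{sec:SL} and \ref{sec:product}, respectively.

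\section{The algebras $\cB$ and the Letzter map}\label{sec:prelim}
Here we isolate the few properties of quantum symmetric pairs that our proofs use. The coproduct is not among them.

\subsection{The setting}\label{sec:setting}
Let $\field$ be a field, $I$ a finite set and $Q=\bigoplus_{i\in I}\Z\alpha_i$. Fix a symmetric bicharacter $\chi:Q\times Q\to\field^\times$ and scalars $\kappa_i\in\field^\times$. Let $U$ be an algebra generated by elements $E_i,F_i$ and the group algebra $U^0=\field[K_\beta\,|\,\beta\in Q]$, such that, with $K_i=K_{\alpha_i}$,
\begin{gather*}
K_\beta E_i=\chi(\beta,\alpha_i)E_iK_\beta,\qquad K_\beta F_i=\chi(\beta,\alpha_i)^{-1}F_iK_\beta,\\
E_iF_j-F_jE_i=\delta_{ij}\kappa_i(K_i-K_i^{-1}).
\end{gather*}
We assume that the subalgebras $U^+=\field\langle E_i\rangle$ and $U^-=\field\langle F_i\rangle$ are $Q$-graded in the usual way, and that multiplication gives isomorphisms $U^\mp\otimes U^0\otimes U^\pm\cong U$. Then
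\begin{equation}\label{eq:Fv}
F_kv-vF_k=\kappa_k\big(K_k^{-1}\partial_k^L(v)-\partial_k^R(v)K_k\big),\qquad v\in U^+,
\end{equation}
defines linear maps $\partial_k^L,\partial_k^R$ on $U^+$. They send $E_l$ to $\delta_{kl}$, and for $v\in U^+_\nu$, $v'\in U^+_{\nu'}$ they satisfy
\begin{equation}\label{eq:Leibniz}
\begin{aligned}
\partial_k^L(vv')&=\partial_k^L(v)v'+\chi(\alpha_k,\nu)v\partial_k^L(v'),\\
\partial_k^R(vv')&=\chi(\alpha_k,\nu')\partial_k^R(v)v'+v\partial_k^R(v').
\end{aligned}
\end{equation}
Evaluation on monomials shows that $\partial_k^L\partial_l^R=\partial_l^R\partial_k^L$ for all $k,l$.

Fix a subset $X\subseteq I$ and an involution $\tau$ of $I\setminus X$. Let $Q^\Theta$ be generated by the $\alpha_j$ for black $j$ and the $\alpha_i-\alpha_{\tau(i)}$ for white $i$, and let $U^0_\Theta$ be its group algebra. Put
\[
\cM_X^+=\field\langle E_j\,|\,j\in X\rangle,\quad \cH^+=\cM_X^+U^0_\Theta,\quad \cH=\cH^+\field\langle F_j\,|\,j\in X\rangle,\quad \cA=\cH^+U^-.
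\]
These are subalgebras of $U$, and $\{F_\bi\,|\,\bi\in\bB\}$ is a basis of the left $\cH^+$-module $\cA$.

For each white $i$ choose a homogeneous $V_i\in U^+$ with degree in $\alpha_{\tau(i)}+\sum_{j\in X}\N\alpha_j$. Set $B_i=F_i-V_iK_i^{-1}$, and $B_j=F_j$ for black $j$. We assume throughout:
\begin{enumerate}
\item[(A1)] $\partial_j^R(V_i)=0$ for all black $j$ and white $i$;
\item[(A2)] the relations \eqref{eq:comm} hold.
\end{enumerate}
The algebra $\cB$ is the subalgebra of $U$ generated by $\cH^+$ and all $B_i$.

\subsection{Examples}\label{sec:examples}
For $v\in U^+_\nu$ write $\ad(E_j)(v)=E_jv-\chi(\alpha_j,\nu)vE_j$. By \eqref{eq:Leibniz} these operators preserve the joint kernel of the $\partial_l^R$, $l\in X$. Hence (A1) holds whenever $V_i\in\ad(\cM_X^+)(E_{\tau(i)})$. Condition (A2) holds if in addition $\ad(E_j)(V_i)=0$ for all $j\in X$ and the degree $\nu$ of $V_i$ satisfies $\chi(\beta,\nu+\alpha_i)=1$ for all $\beta\in Q^\Theta$.

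\begin{eg}\label{eg:KM}
In the situation \eqref{eq:KM}, the element $T_{w_X}(E_{\tau(i)})$ is a highest weight vector, of weight $w_X(\alpha_{\tau(i)})$, in the adjoint module generated by $E_{\tau(i)}$ over the black quantum group \cite[Lemma 3.5]{Kol14}. This gives (A1) and (A2). By \cite[Proposition 6.2]{Kol14} and \cite[Section 4.1]{RV20}, the $B_\bi$ with $\bi\in\bB$ form a basis of $\cB_\bc$ over $\cH^+$. So $\cB_\bc$ is flat.
\end{eg}

\begin{eg}\label{eg:super}
Consider a quantum supergroup of basic type \cite{Yam94}, extended by the parity operator $\varrho$, and let $|i|$ be the parity of $i$. The elements $E_i$, $F_i\varrho^{|i|}$, $K_i\varrho^{|i|}$ generate an algebra $U$ as above, with $\chi_{ij}=(-1)^{|i||j|}q^{(\alpha_i,\alpha_j)}$. For $\cR$ one takes Yamane's relations, rewritten in these generators.

To a super Satake diagram with even black nodes, Shen and Wang \cite{SW25} attach an algebra $\mathbf U^\imath$ with generators $F_i+\varsigma_iT_{w_X}(E_{\tau(i)})K_i^{-1}$. After right multiplication by $\varrho^{|i|}$, these take the form $B_i$ of Section \ref{sec:setting}, and (A1), (A2) hold for the same reason as in Example \ref{eg:KM}. By \cite[Theorem B(1)]{SW25}, valid under the restriction on the diagram stated there, the monomials indexed by $\bB$ form a basis of $\mathbf U^\imath$ over the product of $\cM_X^+$ and the Cartan part of $\mathbf U^\imath$. Decomposing this Cartan part into cosets of $Q^\Theta$ gives condition (a), so $\cB$ is flat. Moving all factors $\varrho$ to the right turns the relations of Theorem \ref{thm:Wick} into defining relations for $\mathbf U^\imath$. Cartan elements outside $U^0_\Theta$ only add the evident commutation relations.
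\end{eg}

\subsection{The Letzter map}
Let $h:Q\to\Z$ be the additive map with $h(\alpha_i)=1$ for white $i$ and $h(\alpha_j)=0$ for black $j$. Let $\cU$ be the span of all products $yK_\beta v$ with $y\in U^-$, $v\in U^+_\nu$ and $h(\beta+\nu)\le0$. Then $\cU=\cA'\oplus\cJ$, where $\cA'$ is spanned by the products with $h(\beta)=h(\nu)=0$, and $\cJ$ by those with $h(\beta)<0$. The space $\cA'$ is an algebra containing $\cA$.

The \emph{Letzter map} is the projection $\psi:\cU\to\cA'$ along $\cJ$. We have $B_i\in\cU$ and $\psi(B_i)=F_i$. On $\cB_\bc$ this is the map of \cite[Section 2.5]{KY21}.

\begin{lem}\label{lem:psi}
The space $\cU$ is an algebra. For $b,b'\in\cU$, $u\in\cA'$ and $u'\in\cH$ we have
\[
\psi(bb')=\psi(b\,\psi(b')),\qquad\psi(ub)=u\,\psi(b),\qquad\psi(bu')=\psi(b)u'.
\]
\end{lem}
\begin{proof}
Take spanning elements $yK_\beta v$ and $y'K_{\beta'}v'$ of $\cU$, where $v,v',y'$ have degrees $\nu,\nu',-\mu$. Commuting $v$ past $y'$ writes their product as a sum of terms $y''K_{\beta+\beta'+\eta}v''$, where $v''$ has degree $\nu+\nu'-\delta$ and
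\[
h(\eta)\le h(\delta)\le\min\{h(\nu),h(\mu)\}.
\]
These terms lie in $\cU$. Since $h(\beta+\beta'+\eta)\le h(\beta')$, the space $\cJ$ is a left ideal. If the second factor lies in $\cH$, then $h(\mu)=h(\beta')=0$ and so $h(\beta+\beta'+\eta)\le h(\beta)$. Hence $\cJ\cH\subseteq\cJ$. The three formulas follow.
\end{proof}

\section{The Wick formula}\label{sec:Wick}
We compute $\psi(B_iF_\bk)$ for an arbitrary word $\bk$ and deduce Theorem \ref{thm:Wick}.

\subsection{Contractions}
Let $\bk=(k_1,\dots,k_N)$, and let $S=\{s_1<\dots<s_r\}$ be a set of positions with complement $S^c$. We call $S$ \emph{admissible} if $r\ge1$, the letter $k_{s_r}$ is white, and $k_{s_1},\dots,k_{s_{r-1}}$ are black. Put
\[
D_S=D_{k_{s_1}}\cdots D_{k_{s_r}},\qquad \chi_\bk(S)=\prod_{s<t,\ s\notin S,\ t\in S}\chi_{k_sk_t}.
\]
Let $F_\bk^S$ be obtained from the monomial $F_\bk$ by replacing $F_{k_s}$ with $K_{k_s}$ for every $s\in S$.

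\begin{lem}\label{lem:contraction}
Let $i$ be white. Let $v\in U^+_\nu$ with $h(\nu)=1$ satisfy $\partial_j^R(v)=0$ for all $j\in X$. Then for every word $\bk$,
\[
\psi(vF_\bk K_i^{-1})=-\sum_{S\text{ admissible}}D_S(v)\,F_\bk^S\,K_i^{-1}.
\]
\end{lem}
\begin{proof}
We use induction on the length of $\bk$, for all $v$ at once. For the empty word both sides vanish, as $vK_i^{-1}\in\cJ$. Now let $\bk=(k,\bk')$ and write $\Psi(v)=\psi(vF_{\bk'}K_i^{-1})$. By \eqref{eq:Fv},
\begin{equation}\label{eq:vF}
vF_k=F_kv-D_k(v)K_k-\kappa_kK_k^{-1}\partial_k^L(v).
\end{equation}

Suppose that $k$ is white. Multiply \eqref{eq:vF} on the right by $F_{\bk'}K_i^{-1}$. The second term then lies in $\cA'$ and the third lies in $\cJ$, so
\[
\psi(vF_\bk K_i^{-1})=F_k\Psi(v)-D_k(v)K_kF_{\bk'}K_i^{-1}.
\]
Each $D_S(v)$ in $\Psi(v)$ lies in $\cM_X^+$ and commutes with $F_k$. Hence the first summand gives the admissible sets not containing the first position. The second summand gives the only other admissible set, namely $\{1\}$.

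Suppose that $k$ is black. Then $D_k(v)=0$. The element $v'=\partial_k^L(v)$ again satisfies the hypothesis, because $\partial_k^L$ commutes with each $\partial_j^R$. Therefore
\[
\psi(vF_\bk K_i^{-1})=F_k\Psi(v)-\kappa_kK_k^{-1}\Psi(v').
\]
For each set $S$ admissible for $\bk'$, Equation \eqref{eq:Fv} gives
\[
F_kD_S(v)-\kappa_kK_k^{-1}D_S(v')=D_S(v)F_k+D_kD_S(v)K_k.
\]
The two terms on the right correspond to the two admissible sets for $\bk$ that restrict to $S$, without and with the first position. This completes the induction.
\end{proof}

\begin{prop}\label{prop:step}
For every $i\in I$ and every word $\bk$,
\begin{equation}\label{eq:step}
F_iF_\bk=\psi(B_iF_\bk)+\sum_{S\ne\emptyset}\chi_\bk(S)\,\Gamma(i,\bk_S)\,F_{\bk_{S^c}}.
\end{equation}
\end{prop}
\begin{proof}
For black $i$ the sum is zero and $B_i=F_i$. For white $i$ we have
\[
F_iF_\bk-\psi(B_iF_\bk)=\chi(\alpha_i,|\bk|)\,\psi(V_iF_\bk K_i^{-1}).
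\]
By (A1) we may apply Lemma \ref{lem:contraction} to $v=V_i$. Moving all factors $K$ to the left gives
\[
\chi(\alpha_i,|\bk|)\,F_\bk^SK_i^{-1}=\chi_\bk(S)\,\chi(\alpha_i,|\bk_S|)\,K_{|\bk_S|-\alpha_i}F_{\bk_{S^c}}.
\]
For degree reasons $D_S(V_i)=0$ unless the white letter of $S$ is $\tau(i)$. Comparison with \eqref{eq:Gamma} gives \eqref{eq:step}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Wick}}
Sorting the partitions in \eqref{eq:W} by their first block gives
\begin{equation}\label{eq:Wrec}
W(f_if_\bk)=B_iW(f_\bk)+\sum_{S\ne\emptyset}\chi_\bk(S)\,\Gamma(i,\bk_S)\,W(f_{\bk_{S^c}}).
\end{equation}
Apply $\psi$. By Lemma \ref{lem:psi} and induction on the length of $\bk$, the right side becomes the right side of \eqref{eq:step}. Hence $\psi(W(g))=g(F)$ for all $g\in T$.

Let $\cB_{\le N}$ be the left $\cH^+$-span of the $B_\bi$ of length at most $N$. By \eqref{eq:comm} these spaces form an algebra filtration of $\cB$. By \eqref{eq:W},
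\begin{equation}\label{eq:lead}
W(f_\bi)\in B_\bi+\cB_{\le N-1}\qquad\text{for $\bi$ of length $N$.}
\end{equation}
Inductively, $\psi(B_\bi)-F_\bi$ is an $\cH^+$-linear combination of shorter monomials $F_\bk$. So $\psi(\cB)=\cA$, and $\{\psi(B_\bi)\,|\,\bi\in\bB\}$ is an $\cH^+$-basis of $\cA$. This shows (a)$\Rightarrow$(b). If (b) holds, then $W(g)=0$ is equivalent to $g(F)=0$, and in particular (c) holds.

Assume (c). Let $\cB'$ be the algebra generated over $\cH^+$ by symbols $B_i$ subject to \eqref{eq:comm} and $W(g)=0$ for $g\in\cR$. It surjects onto $\cB$. It is filtered in the same way, and \eqref{eq:lead} holds in it. Thus $g(B)\in\cB'_{\le N-1}$ for every homogeneous $g$ of length $N$ in the ideal generated by $\cR$. By induction on the length, the $B_\bi$ with $\bi\in\bB$ span $\cB'$ over $\cH^+$. This gives (a). Their images in $\cB$ are $\cH^+$-linearly independent, since the $\psi(B_\bi)$ are. Hence $\cB'\to\cB$ is an isomorphism. \qed

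\begin{rema}\label{rem:replace}
The last paragraph uses only the leading terms of the relations. So for flat $\cB$, each defining relation $W(g)=0$ may be replaced by any relation valid in $\cB$ which expresses $g(B)$ through terms with fewer factors $B_k$.
\end{rema}

\section{Serre--Lusztig relations}\label{sec:SL}
We now evaluate \eqref{eq:W} on the words $f_i^rf_j^nf_i^s$. Throughout this section $\cB$ is flat, so that $\psi:\cB\to\cA$ is an isomorphism of $\cH$-bimodules and $\psi^{-1}(F_\bk)=W(f_\bk)$. The bicharacter is arbitrary until Section \ref{sec:SLproof}.

Put $\gamma_i=\Gamma(i,\tau(i))$ for white $i$. By \eqref{eq:Wrec} and \eqref{eq:Hermite}, $W(f_i^r)=w_r(B_i)$ if $i=\tau(i)$ is white, and $W(f_i^r)=B_i^r$ otherwise. Let $\binom rk_p$ be the Gaussian binomial coefficient and set
\[
c_k(r,s)=\binom rk_p\binom sk_p(k)_p!.
\]
We will use the standard identities
\begin{align}
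(r-k)_p\,c_k(r,s)&=(r)_p\,c_k(r-1,s),\label{eq:c1}\\
c_k(r+1,s)&=c_k(r,s)+p^{r+1-k}(s)_p\,c_{k-1}(r,s-1).\label{eq:c2}
\end{align}

\subsection{The case $\tau(i)=i$}
Let $i=\tau(i)$ be white, and write $p=\chi_{ii}$ and $\gamma=\gamma_i$. Then $\gamma\in\cM_X^+$, so $\gamma$ commutes with $F_k$ and $B_k$ for white $k$. By \eqref{eq:step} we have $\gamma=F_i^2-\psi(B_i^2)$. Therefore \eqref{eq:comm} and Lemma \ref{lem:psi} give
\begin{equation}\label{eq:central}
e\gamma=\gamma e,\qquad\gamma K_\beta=\chi(\beta,\alpha_i)^2K_\beta\gamma\qquad(e\in\cM_X^+,\ \beta\in Q^\Theta).
\end{equation}
Let $\cA^{(i)}$ be the subalgebra generated by $\cH^+$ and all $F_k$ with $k\ne i$. For $u\in\cA^{(i)}$ define
\[
M(u)=F_iuF_i-\psi(B_iuF_i).
\]
For $e$ and $\beta$ as above, \eqref{eq:comm} and Lemma \ref{lem:psi} also give
\begin{equation}\label{eq:Mlin}
M(eK_\beta u)=\chi(\beta,\alpha_i)\,eK_\beta M(u),\qquad M(ue)=M(u)e.
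\end{equation}
If the word $\bk$ does not contain $i$, then by \eqref{eq:step}
\begin{equation}\label{eq:Mword}
M(F_\bk)=\sum_S\chi_\bk(S)\,\chi(\alpha_i,|\bk_{S^c}|)\,\Gamma(i,\bk_S,i)\,F_{\bk_{S^c}},
\end{equation}
where $S$ runs over all sets of black positions, including $\emptyset$. Hence $M$ maps $\cA^{(i)}$ to itself, and $M(1)=\gamma$.

\begin{prop}\label{prop:fixed}
For all $u\in\cA^{(i)}$ and $r,s\in\N$,
\[
\psi^{-1}(F_i^ruF_i^s)=\sum_{k\ge0}p^{\binom k2}c_k(r,s)\,w_{r-k}(B_i)\,\psi^{-1}(M^k(u))\,w_{s-k}(B_i).
\]
\end{prop}
\begin{proof}
We first claim that
\begin{equation}\label{eq:three}
F_i^{r+1}uF_i^s=\psi(B_iF_i^ruF_i^s)+(r)_p\gamma F_i^{r-1}uF_i^s+p^r(s)_pF_i^rM(u)F_i^{s-1}.
\end{equation}
By \eqref{eq:central} and \eqref{eq:Mlin}, replacing $u$ by $eK_\beta u$ multiplies each term on the left by $\chi(\beta,\alpha_i)^{r+1}eK_\beta$. So we may take $u=F_\bk$, where $\bk$ does not contain $i$.

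Apply \eqref{eq:step} to the word $(i^r,\bk,i^s)$. Two kinds of sets contribute. A single position among the first $r$ gives the term $(r)_p\gamma F_i^{r-1}uF_i^s$ after summation. The other sets consist of a set $S$ of black positions of $\bk$ and one of the last $s$ positions. For fixed $S$ they contribute
\[
p^r(s)_p\,\chi_\bk(S)\,\chi(\alpha_i,|\bk_{S^c}|)\,\chi(\alpha_i,|\bk_S|)^r\,\Gamma(i,\bk_S,i)\,F_i^rF_{\bk_{S^c}}F_i^{s-1}.
\]
Since $\Gamma(i,\bk_S,i)\in\cM_X^+K_{|\bk_S|}$, moving it past $F_i^r$ absorbs the factor $\chi(\alpha_i,|\bk_S|)^r$. Now \eqref{eq:Mword} proves \eqref{eq:three}.

We proceed by induction on $r$. For $r=0$ we may again take $u=F_\bk$. A block with $\Gamma\ne0$ that contains the letter $i$ must begin with $i$. So no block of the word $(\bk,i^s)$ meets both parts, and $W(f_\bk f_i^s)=W(f_\bk)w_s(B_i)$, as required.

Write $\Phi_{r,s}(u)=\psi^{-1}(F_i^ruF_i^s)$. By \eqref{eq:three} and Lemma \ref{lem:psi},
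\[
\Phi_{r+1,s}(u)=B_i\Phi_{r,s}(u)+(r)_p\gamma\,\Phi_{r-1,s}(u)+p^r(s)_p\Phi_{r,s-1}(M(u)).
\]
Insert the induction hypothesis and use
\[
B_iw_{r-k}(B_i)=w_{r+1-k}(B_i)-(r-k)_p\gamma\,w_{r-1-k}(B_i).
\]
The terms with $w_{r-1-k}(B_i)$ on the left cancel by \eqref{eq:c1}. The remaining terms combine by \eqref{eq:c2}, because $r+\binom{k-1}2=\binom k2+r+1-k$.
\end{proof}

\begin{lem}\label{lem:Mk}
For $j\ne i$ and $k,n\in\N$,
\[
M^k(F_j^n)=\chi_{ij}^{kn}\sum_{l=0}^n\binom nl_{\chi_{jj}}D_j^l(\gamma^k)K_j^lF_j^{n-l}.
\]
\end{lem}
\begin{proof}
If $j$ is white, then $D_j(\gamma^k)=0$, and the claim follows from \eqref{eq:Mword} and \eqref{eq:Mlin}. Let $j$ be black. Then $\Gamma(i,j^l,i)=\chi_{ij}^lD_j^l(\gamma)K_j^l$, so \eqref{eq:Mword} gives the case $k=1$.

Put $\Delta_l(e)=D_j^l(e)K_j^l$ for $e\in\cM_X^+$. Induction on $m$ using \eqref{eq:Leibniz} gives
\[
\Delta_m(ee')=\sum_{l=0}^m\binom ml_{\chi_{jj}}\Delta_l(e)\Delta_{m-l}(e').
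\]
Assume the formula for $k$. By \eqref{eq:Mlin} and the case $k=1$,
\[
M^{k+1}(F_j^n)=\chi_{ij}^{(k+1)n}\sum_{l\le m\le n}\binom nl_{\chi_{jj}}\binom{n-l}{m-l}_{\chi_{jj}}\Delta_l(\gamma^k)\Delta_{m-l}(\gamma)F_j^{n-m}.
\]
The product of the two binomials equals $\binom nm_{\chi_{jj}}\binom ml_{\chi_{jj}}$. Summing over $l$ gives the formula for $k+1$.
\end{proof}

\subsection{The case $\tau(i)=j\neq i$}
\begin{prop}\label{prop:swapped}
Let $i$ be white and $j=\tau(i)\ne i$, and assume $\chi_{ii}=\chi_{jj}=p$. Then
\[
W(f_i^rf_j^nf_i^s)=\sum_{k,l\ge0}\chi_{ij}^{\binom k2+\binom l2}c_k(r,n)\,c_l(n-k,s)\,B_i^{r-k}\gamma_i^kB_j^{n-k-l}\gamma_j^lB_i^{s-l}.
\]
\end{prop}
\begin{proof}
By \eqref{eq:Wrec},
\[
W(f_i^{r+1}f_j^nf_i^s)=B_iW(f_i^rf_j^nf_i^s)+\chi_{ij}^r(n)_p\,\gamma_iW(f_i^rf_j^{n-1}f_i^s).
\]
Since $\gamma_i\in\cM_X^+K_jK_i^{-1}$, we have $\gamma_iB_i=p\chi_{ij}^{-1}B_i\gamma_i$. Induction on $r$ using \eqref{eq:c2} now gives
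\[
W(f_i^rf_j^nf_i^s)=\sum_{k\ge0}\chi_{ij}^{\binom k2}c_k(r,n)\,B_i^{r-k}\gamma_i^k\,W(f_j^{n-k}f_i^s).
\]
The same formula, with $i$ and $j$ interchanged and the last exponent equal to zero, evaluates $W(f_j^{n-k}f_i^s)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:SL}}\label{sec:SLproof}
Now let $\cB=\cB_\bc$, so that $p=q_i^2$ and $\chi_{ij}=q_i^a$. Recall that $(r)_p!=q_i^{\binom r2}[r]_i!$.

In cases (I) and (II), apply Proposition \ref{prop:fixed} and Lemma \ref{lem:Mk} to each term of \eqref{eq:Lusztig}. For $r+s=m$ we have
\[
\frac{p^{\binom k2}c_k(r,s)}{[r]_i!\,[s]_i!}=\frac{q_i^{km-k(k+3)/2}}{[k]_i!\,[r-k]_i!\,[s-k]_i!},\qquad
\psi^{-1}\big(M^k(F_j^{(n)})\big)=q_i^{kna}\,\Omega_{k,n}.
\]
Renaming $r-k$ and $s-k$ as $r$ and $s$ gives \eqref{eq:L12}.

In case (III), apply Proposition \ref{prop:swapped} and use
\[
\frac{c_k(r,n)\,c_l(n-k,s)}{[r]_i!\,[n]_i!\,[s]_i!}=\frac{q_i^{k(r-k)+l(s-l)+(k+l)n-\binom{k+l+1}2}}{[k]_i!\,[l]_i!\,[r-k]_i!\,[n-k-l]_i!\,[s-l]_i!}.
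\]
Renaming $r-k$ and $s-l$ as $r$ and $s$ gives \eqref{eq:L3}.

In all other cases, a block with $\Gamma\ne0$ that contains the letter $i$ is a singleton. Hence $W(f_i^rf_j^nf_i^s)=B_i^rW(f_j^n)B_i^s$. This proves $L_{n,m}=\psi^{-1}(F_{n,m})$ in every case.

It remains to see that $F_{n,m}=0$ exactly when $m>-na$. Vanishing in this range is \cite[7.1.5]{Lus94}. By \cite[7.1.2]{Lus94}, $F_{n,m+1}$ is a linear combination of $F_iF_{n,m}$ and $F_{n,m}F_i$. So $F_{n,m}=0$ for some $m\le-na$ would force $F_{n,-na}=0$. But under the isomorphism $U^-\cong U^+$, $F_k\mapsto E_k$, the element $F_{n,-na}$ becomes the image of $E_j^{(n)}$ under a braid group automorphism \cite[37.2.2]{Lus94}, which is nonzero. \qed

\section{The relations in product form}\label{sec:product}
This section proves Theorem \ref{thm:product}. We keep the notation of Section \ref{sec:statement} C) and abbreviate $q=q_i$, $p=q_i^2$ and $\cZ=\cZ_i$. Thus $\gamma=q\cZ/(q-q^{-1})$.

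\subsection{A product formula}
Let $\Lambda_N=\{1-N,3-N,\dots,N-1\}$, and let $\sigma,\sigma'$ be indeterminates. Pairing the indices $k$ and $-k$ shows that
\begin{equation}\label{eq:roots}
P_N\big(x,\ \sigma+\sigma',\ (q-q^{-1})^2\sigma\sigma'\big)=\prod_{k\in\Lambda_N}(x-q^k\sigma-q^{-k}\sigma').
\end{equation}
In the next lemma we regard $\gamma$ as the polynomial $qz/(q-q^{-1})$, so that $w_r(x)\in\field[x,z]$. The lemma is a form of a known factorization of Al-Salam--Chihara polynomials, compare \cite{BMS05} and \cite[Proposition 4.4]{KY21}. We include a proof.

\begin{lem}\label{lem:ASC}
Let $N\ge1$ and $\lambda=q^{1-N}$, and put
\[
w_{r,s}=\sum_{k\ge0}p^{\binom k2}c_k(r,s)\lambda^k\gamma^kw_{r-k}(x)w_{s-k}(y).
\]
Then $\sum_{s=0}^N(-1)^s\qbin Ns_qw_{N-s,s}=P_N$.
\end{lem}
\begin{proof}
Denote the sum by $\Pi$. It is monic of degree $N$ in $x$. Put $\zeta=z/(q-q^{-1})^2$, so that $\gamma=(p-1)\zeta$, and write $\langle n\rangle=(1-p)\cdots(1-p^n)$. Euler's series $\cE(t)=\sum_nt^n/\langle n\rangle$ satisfies
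\[
\cE(pt)=(1-t)\cE(t),\qquad\cE(t)^{-1}=\sum_n(-1)^np^{\binom n2}t^n/\langle n\rangle.
\]
By \eqref{eq:Hermite}, the series $G_x(t)=\sum_rw_r(x)t^r/\langle r\rangle$ satisfies $G_x(pt)=(1-xt+\zeta t^2)G_x(t)$. Hence $G_x(t)=\cE(\xi t)\cE(\xi't)$ whenever $x=\xi+\xi'$ and $\zeta=\xi\xi'$.

We have $\qbin Ns_q=\lambda^sp^{\binom s2}\langle N\rangle/(\langle s\rangle\langle N-s\rangle)$. It follows that $\Pi/\langle N\rangle$ is the coefficient of $t^N$ in $G_x(t)H(\lambda t)$, where
\[
H(t)=\sum_{s,k\ge0}(-1)^sp^{\binom{s+k}2+\binom k2}\frac{\zeta^kw_s(y)}{\langle k\rangle\langle s\rangle}\,t^{s+2k}.
\]
Substitute $y=\sigma+\sigma'$ and $\zeta=\sigma\sigma'$. By the formula for $G_y$, the coefficient of $(-\sigma t)^b(-\sigma't)^c$ in $H(t)$ is
\[
p^{\binom b2+\binom c2}\sum_k\frac{p^{(b-k)(c-k)}}{\langle k\rangle\langle b-k\rangle\langle c-k\rangle}=\frac{p^{\binom b2+\binom c2}}{\langle b\rangle\langle c\rangle},
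\]
where the last step is the $q$-Chu--Vandermonde sum. Thus $H(t)=\cE(\sigma t)^{-1}\cE(\sigma't)^{-1}$.

Now let $x=q^k\sigma+q^{-k}\sigma'$ with $k\in\Lambda_N$. Write $q^k=\lambda p^l$ and $q^{-k}=\lambda p^{l'}$, so that $l,l'\in\N$ and $l+l'=N-1$. Then
\[
G_x(t)H(\lambda t)=\prod_{m=0}^{l-1}(1-p^m\lambda\sigma t)\prod_{m=0}^{l'-1}(1-p^m\lambda\sigma't)
\]
has degree $N-1$ in $t$. So $\Pi$ vanishes at the $N$ distinct roots in \eqref{eq:roots}, and $\Pi=P_N$.
\end{proof}

\subsection{The defining relations}
\begin{prop}\label{prop:Y}
The element $Y_j$ commutes with $\cZ$ and satisfies $P_{1-a}\cdot Y_j=0$.
\end{prop}
\begin{proof}
Put $u=\psi(Y_j)\in\cA^{(i)}$. We claim that
\begin{equation}\label{eq:eigen}
\cZ u=u\cZ,\qquad M(u)=q^au\gamma,\qquad S_{ij}(F_i,u)=0.
\end{equation}
If $j$ is white, then $u=F_j$, and \eqref{eq:eigen} follows from Lemma \ref{lem:Mk} and the quantum Serre relation.

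Let $j$ be black. Then $u=Y_j=F_j\cZ+\alpha d+\beta\dt$ with scalars $\alpha,\beta$, which by \eqref{eq:Y} satisfy
\[
q^{2a}\alpha=\alpha-\kappa_j,\qquad q^{-2a}\beta=\beta+\kappa_j.
\]
Equations \eqref{eq:Fv} and \eqref{eq:central} give
\[
\cZ F_j=F_j\cZ+\kappa_j(d-\dt),\qquad\cZ d=q^{2a}d\cZ,\qquad\cZ\dt=q^{-2a}\dt\cZ.
\]
Hence $\cZ u=u\cZ$. By Lemma \ref{lem:Mk} and \eqref{eq:Mlin},
\begin{gather*}
M(F_j\cZ)=q^a(\cZ F_j-\kappa_jd)\gamma=q^a(F_j\cZ-\kappa_j\dt)\gamma,\\
M(d)=q^ad\gamma,\qquad M(\dt)=q^{-a}\dt\gamma.
\end{gather*}
Hence $M(u)=q^au\gamma$. Finally, the map $S_{ij}(F_i,\cdot)$ is the composite of the maps $b\mapsto F_ib-q^kbF_i$ for $k\in\Lambda_{1-a}$. It kills $F_j\cZ$, because $\cZ$ commutes with $F_i$. It kills $d$ and $\dt$, because $F_id=q^adF_i$, $F_i\dt=q^{-a}\dt F_i$ and $\pm a\in\Lambda_{1-a}$. This proves \eqref{eq:eigen}.

It follows that $Y_j=\psi^{-1}(u)$ commutes with $\cZ$, and that $M^k(u)=q^{ak}u\gamma^k$. So Proposition \ref{prop:fixed} reads $\psi^{-1}(F_i^ruF_i^s)=w_{r,s}\cdot Y_j$, with $w_{r,s}$ as in Lemma \ref{lem:ASC} for $N=1-a$. That lemma gives
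\[
P_{1-a}\cdot Y_j=\psi^{-1}(S_{ij}(F_i,u))=0.\qedhere
\]
\end{proof}

We now deduce \eqref{eq:product}. Let $j$ be black. By \eqref{eq:comm} we have $B_id=q^adB_i$ and $B_i\dt=q^{-a}\dt B_i$. The definition of $P_{1-a}$ gives
\[
P_{1-a}(q^{\pm a}y,y,z)=[a]_i^2\,z\,P_{-a-1}(q^{\pm a}y,y,z).
\]
Therefore $P_{1-a}\cdot Y_j=0$ becomes
\[
(P_{1-a}\cdot F_j)\,\cZ=-[a]_i^2\Big(\alpha\,d\,P_{-a-1}(q^aB_i,B_i,\cZ)+\beta\,\dt\,P_{-a-1}(q^{-a}B_i,B_i,\cZ)\Big)\cZ.
\]
Here $-[a]_i\alpha=q^{-a}\kappa_j/(q-q^{-1})$ and $\beta=q^{2a}\alpha$, so this is \eqref{eq:product} multiplied on the right by $\cZ$.

The factor $\cZ$ can be cancelled. Indeed, $V_i\ne0$ is killed by all $\partial_k^R$ with $k\ne i$, so $\cZ\ne0$ by \cite[1.2.15]{Lus94}. The algebra $\cM_X^+$ is a domain, being the positive part of a quantum group of finite type, and $\cB_\bc\cong\cA$ is a free right $\cM_X^+$-module. This proves \eqref{eq:product}.

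Since $P_{1-a}(x,y,0)=\prod_{k\in\Lambda_{1-a}}(x-q^ky)$, the relation \eqref{eq:product} and, for white $j$, the relation $P_{1-a}\cdot B_j=0$ have leading term $S_{ij}(B_i,B_j)$. By Remark \ref{rem:replace} they can serve as defining relations.

\begin{eg}
For $a=-1,-2,-3$, Equation \eqref{eq:product} reduces to the relations listed in \cite[Section 5.7]{KY21}. For $a=-4$ it reads
\[
P_5\cdot F_j=\frac{[2]_i[4]_i}{q_j-q_j^{-1}}\Big([3]_i(q-q^{-1})^2(q^{-2}d-q^2\dt)B_i^3+[2]_i^2(q^2d-q^{-2}\dt)B_i\cZ\Big).
\]
\end{eg}

\subsection{Powers of $Y_j$}
The remaining claim of Theorem \ref{thm:product}, that $P_{1-na}\cdot Y_j^n=0$, follows by induction on $n$ from Proposition \ref{prop:Y} and the next lemma.

\begin{lem}
Let $b_1,b_2\in\cB_\bc$ commute with $\cZ$, and suppose $P_{N_1}\cdot b_1=0=P_{N_2}\cdot b_2$ for some $N_1,N_2\ge1$. Then $P_{N_1+N_2-1}\cdot(b_1b_2)=0$.
\end{lem}
\begin{proof}
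The linear map
\[
\field[x,x',y,z]\to\cB_\bc,\qquad x^r(x')^my^sz^l\mapsto B_i^rb_1B_i^mb_2B_i^s\cZ^l
\]
kills the ideal generated by $P_{N_1}(x,x',z)$ and $P_{N_2}(y,x',z)=\pm P_{N_2}(x',y,z)$. It suffices to show that $P_{N_1+N_2-1}(x,y,z)$ lies in this ideal. The two generators are monic in $x$ and in $y$, respectively. Division by them leaves a remainder $R$ of degree less than $N_1$ in $x$ and less than $N_2$ in $y$.

Substitute $x'=\sigma+\sigma'$ and $z=(q-q^{-1})^2\sigma\sigma'$. By \eqref{eq:roots}, both generators vanish at the points
\[
x=q^k\sigma+q^{-k}\sigma',\qquad y=q^l\sigma+q^{-l}\sigma'\qquad(k\in\Lambda_{N_1},\ l\in\Lambda_{N_2}).
\]
So does $P_{N_1+N_2-1}(x,y,z)$, by \eqref{eq:roots} applied to $q^l\sigma$ and $q^{-l}\sigma'$, because $k-l\in\Lambda_{N_1+N_2-1}$. Hence $R$ vanishes on a grid of size $N_1\times N_2$, and $R=0$.
\end{proof}

\begin{thebibliography}{CLLW22}
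\bibitem[Ans04]{Ans04} M.~Anshelevich, \emph{Appell polynomials and their relatives}, Int. Math. Res. Not. (2004), no.~65, 3469--3531.
\bibitem[BK15]{BK15} M.~Balagovi\'c and S.~Kolb, \emph{The bar involution for quantum symmetric pairs}, Represent. Theory \textbf{19} (2015), 186--210.
\bibitem[BV14]{BV14} P.~Baseilhac and T.~T.~Vu, \emph{Analogues of Lusztig's higher order relations for the $q$-Onsager algebra}, J. Math. Phys. \textbf{55} (2014), 081707.
\bibitem[BMS05]{BMS05} W.~Bryc, W.~Matysiak and P.~J.~Szab\l owski, \emph{Probabilistic aspects of Al-Salam--Chihara polynomials}, Proc. Amer. Math. Soc. \textbf{133} (2005), 1127--1134.
\bibitem[Car23]{Car23} Z.~Carlini, \emph{A new approach to the $\imath$Serre and Serre--Lusztig relations for $\imath$quantum groups}, arXiv:2301.00941.
\bibitem[CKY21]{CKY21} W.~R.~Casper, S.~Kolb and M.~Yakimov, \emph{Bivariate continuous $q$-Hermite polynomials and deformed quantum Serre relations}, arXiv:2002.07895.
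\bibitem[CRZ26]{CRZ26} J.~Chen, S.~Ruan and H.~Zhu, \emph{Quantum supersymmetric pairs and the Serre relations via iHopf algebras}, arXiv:2609.13977.
\bibitem[CLLW22]{CLLW22} X.~Chen, G.~Letzter, M.~Lu and W.~Wang, \emph{Serre--Lusztig relations for $\imath$quantum groups II}, arXiv:2102.08200.
\bibitem[CLW21a]{CLW21a} X.~Chen, M.~Lu and W.~Wang, \emph{A Serre presentation for the $\imath$quantum groups}, arXiv:1810.12475.
\bibitem[CLW21b]{CLW21b} X.~Chen, M.~Lu and W.~Wang, \emph{Serre--Lusztig relations for $\imath$quantum groups}, arXiv:2001.03818.
\bibitem[CLW23]{CLW23} X.~Chen, M.~Lu and W.~Wang, \emph{Serre--Lusztig relations for $\imath$quantum groups III}, J. Pure Appl. Algebra \textbf{227} (2023).
\bibitem[CS26]{CS26} W.~Cui and Y.~Shen, \emph{A Serre-type presentation for $\imath$quantum supergroups of type A}, arXiv:2609.02176.
\bibitem[dC19]{dC19} H.~De Clercq, \emph{Defining relations for quantum symmetric pair coideals of Kac--Moody type}, arXiv:1912.05368.
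\bibitem[EP03]{EP03} E.~G.~Effros and M.~Popa, \emph{Feynman diagrams and Wick products associated with $q$-Fock space}, Proc. Natl. Acad. Sci. USA \textbf{100} (2003), 8629--8633.
\bibitem[Kol14]{Kol14} S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. \textbf{267} (2014), 395--469.
\bibitem[KY20]{KY20} S.~Kolb and M.~Yakimov, \emph{Symmetric pairs for Nichols algebras of diagonal type via star products}, Adv. Math. \textbf{365} (2020), 107042.
\bibitem[KY21]{KY21} S.~Kolb and M.~Yakimov, \emph{Defining relations of quantum symmetric pair coideal subalgebras}, arXiv:2104.05625.
\bibitem[KY26]{KY26} S.~Kolb and M.~Yakimov, \emph{Short star products for quantum symmetric pairs and applications}, arXiv:2603.06132.
\bibitem[Let99]{Let99} G.~Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra \textbf{220} (1999), 729--767.
\bibitem[Let03]{Let03} G.~Letzter, \emph{Quantum symmetric pairs and their zonal spherical functions}, Transform. Groups \textbf{8} (2003), 261--292.
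\bibitem[Lus94]{Lus94} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, Boston, 1994.
\bibitem[RV20]{RV20} V.~Regelskis and B.~Vlaar, \emph{Quasitriangular coideal subalgebras of $U_q(\mathfrak g)$ in terms of generalized Satake diagrams}, arXiv:1807.02388.
\bibitem[SW25]{SW25} Y.~Shen and W.~Wang, \emph{Quantum supersymmetric pairs of basic types}, arXiv:2408.02874.
\bibitem[Ter18]{Ter18} P.~Terwilliger, \emph{The Lusztig automorphism of the $q$-Onsager algebra}, J. Algebra \textbf{506} (2018), 56--75.
\bibitem[Yam94]{Yam94} H.~Yamane, \emph{Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994), 15--87.
\end{thebibliography}
\end{document}
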